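# A Short Proof of the Expurgated Exponent for Mismatched Decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of the main result of Scarlett, Peng, Merhav, Martinez and Guillén i Fàbregas on expurgated codes with a fixed decoding metric. That result states that the Csiszár–Körner exponent has a dual form, and that this form is achievable on general alphabets under an input cost constraint. Achievability is obtained by deleting words from an i.i.d. codebook before the error probability is bounded. The argument uses no types, no cost-constrained ensemble and no local limit theorem, and it needs weaker moment assumptions. The three forms of the exponent are identified using two divergence identities and one set of multipliers. As a by-product, the known $O(n^{-1/2})$ prefactor to Gallager's exponent is improved to $O(n^{-\rho/2})$ for $\rho>1$.

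## I. Introduction

At low rates, the average error probability of a random code is dominated by a few bad codewords, and removing them improves the error exponent. Gallager's version of this argument [2, Sec. 5.7] applies to arbitrary alphabets. The combinatorial versions in [3], [4] require finite alphabets, but they can give a higher exponent when the input distribution or the decoder is fixed.

Scarlett *et al.* [1] showed that the higher exponent has a Gallager-type expression which remains achievable on general alphabets. In this paper, we reprove this result by an elementary argument. Theorem numbers quoted from [1] refer to its extended version.

### A. System Setup

We consider a memoryless channel $W(y|x)$ with measurable alphabets $\mathcal X$ and $\mathcal Y$. It is called a DMC when both are finite. Given a codebook $\mathcal C=(\boldsymbol x^{(1)},\dots,\boldsymbol x^{(M)})$ and an output $\boldsymbol y$, the decoder selects the index $j$ maximizing
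$$
q^n(\boldsymbol x^{(j)},\boldsymbol y)=\prod_{i=1}^n q(x_i^{(j)},y_i),
$$
where $q\ge0$ is a given metric. Ties count as errors, and $p_e(\mathcal C)$ denotes the maximal error probability. So that the ratios of metrics in [1] and below are defined, we take $q(x,Y)>0$ almost surely when $Y\sim W(\cdot|x)$.

Every codeword must satisfy $\sum_i c(x_i)\le n\Gamma$, where $\Gamma=\infty$ corresponds to an unconstrained input. An exponent $E$ is *achievable* at rate $R$ if there are such codebooks $\mathcal C_n$, with at least $e^{nR}$ codewords, for which $\liminf_n-\frac1n\log p_e(\mathcal C_n)\ge E$.

### B. Previous Work

The exponent studied here is due to Csiszár and Körner [4], and to Csiszár, Körner and Marton [3] for maximum-likelihood decoding. Its dual form and its extension to general alphabets are due to [1].

The most direct achievability proof in [1] conditions the codeword distribution on two auxiliary costs lying within $O(1)$ of their means. The probability of that event is controlled by [5, Prop. 1], which rests on a multivariate local limit theorem. The monograph [6, Sec. 7.4] follows the same route. The recursive Gilbert–Varshamov construction of [7] also relies on cost-constrained coding for general alphabets.

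Our argument borrows several ideas:

- Deletion via Markov's inequality is Gallager's [2].
- Discarding i.i.d. codewords whose auxiliary cost is atypical was used by Ganti, Lapidoth and Telatar [8] to obtain achievable rates.
- The function $b$ in (4) below is, up to a constant, the second auxiliary cost of [1].

### C. Contributions

- In Section II, we give a non-asymptotic bound that involves an arbitrary set of permitted words and an arbitrary test function.
- In Section III, we state the main theorem. It comprises the duality theorem [1, Thm. 3] and the achievability results of [1, Thms. 4 and 5 and Sec. IV-A].
- In Section IV, we prove achievability by choosing a likelihood ratio as the test function. The Appendix proves the duality. Both proofs are self-contained, apart from the weak law of large numbers and the central limit theorem.
- In Section V, which is not needed for the main theorem, we apply the same bound to the prefactor problem of [1, Thm. 8].

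We do not revisit the exponential tightness of the intermediate bounds in [1], or its multi-letter exponent.

### D. Notation

Unless another law is indicated, $X$ and $\bar X$ are independent with distribution $Q$. Vectors are bold, logarithms are natural, and $[t]^+=\max\{t,0\}$. All functions are measurable. We adopt the conventions $0^0=1$ and $0\cdot\infty=0$.

## II. Expurgated Bound

We write the pairwise error probability as
$$
p_2(\boldsymbol x,\bar{\boldsymbol x})=\mathbb P\big[q^n(\bar{\boldsymbol x},\boldsymbol Y)\ge q^n(\boldsymbol x,\boldsymbol Y)\big],\qquad \boldsymbol Y\sim W^n(\cdot|\boldsymbol x).
$$

**Theorem 1.** *Let $\boldsymbol X,\bar{\boldsymbol X}$ be i.i.d. words, let $\mathcal B\subseteq\mathcal X^n$ satisfy $\beta=\mathbb P[\boldsymbol X\in\mathcal B]>0$, and fix $\epsilon,\gamma>0$. Suppose that a function $g\ge0$ satisfies*
$$
\mathbb E[g(\boldsymbol X,\bar{\boldsymbol X})]\le\gamma
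\qquad\text{and}\qquad
g\ge\min\{1,p_2/\epsilon\}\ \text{ on }\mathcal B\times\mathcal B. \tag{1}
$$
*Then there is a codebook with more than $\beta^2/(4\gamma)$ codewords, all in $\mathcal B$, such that $p_e\le\epsilon$.*

*Proof.* Draw $N=\lceil\beta/(2\gamma)\rceil$ independent copies of $\boldsymbol X$, and keep the $m$-th if
$$
\boldsymbol X^{(m)}\in\mathcal B\qquad\text{and}\qquad\sum_{j\ne m}g(\boldsymbol X^{(m)},\boldsymbol X^{(j)})<1 .
$$
By Markov's inequality, each word is kept with probability at least $\beta-(N-1)\gamma>\beta/2$. Hence some realization keeps more than $N\beta/2\ge\beta^2/(4\gamma)$ words.

Any two kept words have $g<1$, so (1) gives $p_2\le\epsilon g$ for that pair. The union bound over the kept words now gives $p_e\le\epsilon$. ∎

## III. Expurgated Exponents

For $s\ge0$, the Chernoff distance $d_s$ is defined by
$$
e^{-d_s(x,\bar x)}=\mathbb E\bigg[\bigg(\frac{q(\bar x,Y)}{q(x,Y)}\bigg)^{s}\bigg],\qquad Y\sim W(\cdot|x). \tag{2}
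$$
Markov's inequality and the independence of the outputs give
$$
p_2(\boldsymbol x,\bar{\boldsymbol x})\le\prod_{i=1}^n e^{-d_s(x_i,\bar x_i)}. \tag{3}
$$

Given $\rho\ge1$, $s\ge0$ and $a:\mathcal X\to\mathbb R$, we set
$$
b(x)=\rho\log\mathbb E\big[e^{(a(\bar X)-d_s(x,\bar X))/\rho}\big],
\qquad
E_{\rm x}(\rho,s,a)=\mathbb E[a(X)]-\mathbb E[b(X)]. \tag{4}
$$
The dual exponent is
$$
E_{\rm ex}(Q,R)=\sup_{\rho\ge1,\ s\ge0,\ a(\cdot)}E_{\rm x}(\rho,s,a)-\rho R, \tag{5}
$$
where the supremum is over parameters for which $a(X)$ and $[b(X)]^+$ are integrable. For a DMC this is no restriction. Written out, $E_{\rm x}$ is the expression of [1]:
$$
E_{\rm x}(\rho,s,a)=-\rho\sum_xQ(x)\log\sum_{\bar x}Q(\bar x)\bigg(\sum_yW(y|x)\Big(\frac{q(\bar x,y)}{q(x,y)}\Big)^s\frac{e^{a(\bar x)}}{e^{a(x)}}\bigg)^{1/\rho}.
$$

For a DMC, let $\mathcal S$ be the set of distributions $P_{X\bar X}$ with $P_X=P_{\bar X}=Q$ and $I_P(X;\bar X)\le R$. The exponents of [4] and [3], the latter in the mismatched form given in [1], are
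$$
E_{\rm CK}(Q,R)=\min_{\substack{P_{X\bar XY}:\ P_{X\bar X}\in\mathcal S,\\ \mathbb E_P[\log q(\bar X,Y)]\ge\mathbb E_P[\log q(X,Y)]}}D(P_{X\bar XY}\|Q\times Q\times W)-R, \tag{6}
$$
$$
E_{\rm CKM}(Q,R)=\sup_{s\ge0}\ \min_{P_{X\bar X}\in\mathcal S}\ \mathbb E_P[d_s(X,\bar X)]+I_P(X;\bar X)-R. \tag{7}
$$
Here $Q\times Q\times W$ stands for $Q(x)Q(\bar x)W(y|x)$.

**Theorem 2 (Main theorem).** *Fix an input distribution $Q$ and a rate $R>0$. If $\Gamma<\infty$, assume that $\mathbb E[c(X)]\le\Gamma$ and $\mathbb E[c(X)^2]<\infty$.*

1. *For any memoryless channel, $E_{\rm ex}(Q,R)$ is achievable.*
2. *For a DMC, $E_{\rm CK}(Q,R)=E_{\rm CKM}(Q,R)=E_{\rm ex}(Q,R)$, where the common value may be infinite.*

*Proof.* See Section IV-A for the first part, and the Appendix for the second. ∎

The first part also covers the exponent for fixed auxiliary costs in [1, Thm. 5]. In our notation, the objective there is
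$$
-\rho\log\mathbb E\big[e^{(b(X)-u(X))/\rho}\big],
$$
where $a$ and $u$ are zero-mean linear combinations of those costs. Whenever this exceeds $-\infty$, the variable $[b(X)]^+$ is integrable, and Jensen's inequality bounds the objective by $-\mathbb E[b(X)]=E_{\rm x}(\rho,s,a)$.

## IV. Derivation of the Expurgated Exponent

### A. Derivation Using Theorem 1

Fix $(\rho,s,a)$ as in (5), and define
$$
w(x,\bar x)=e^{(a(\bar x)-b(x)-d_s(x,\bar x))/\rho}. \tag{8}
$$
The only property of $b$ that we use is $\mathbb E[w(X,\bar X)]\le1$, which follows from (4) and is preserved when $b$ is increased. We may therefore assume that $b$ is real-valued and integrable. Otherwise, we discard the null set on which $b=\infty$, replace $b$ by $\max\{b,-L\}$, and let $L\to\infty$ at the end.

Let the words have distribution $Q^n$. Fix $\delta>0$, and let $\mathcal B$ be the set of $\boldsymbol x$ such that
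$$
\frac1n\sum_i c(x_i)\le\Gamma,\qquad
\frac1n\sum_i a(x_i)\ge\mathbb E[a(X)]-\delta,\qquad
\frac1n\sum_i b(x_i)\le\mathbb E[b(X)]+\delta .
$$
The first condition has probability at least $\frac12-o(1)$ by the central limit theorem. The other two have probability $1-o(1)$ by the law of large numbers. Thus $\beta\ge\frac13$ for large $n$.

We choose
$$
\gamma=\tfrac1{36}e^{-nR},\qquad
g(\boldsymbol x,\bar{\boldsymbol x})=\gamma\prod_i w(x_i,\bar x_i),\qquad
\epsilon=\gamma^{-\rho}e^{-n(E_{\rm x}(\rho,s,a)-2\delta)} .
$$
Then $\mathbb E[g]\le\gamma$ by independence. For $\boldsymbol x,\bar{\boldsymbol x}\in\mathcal B$, (3) and (8) give
$$
p_2(\boldsymbol x,\bar{\boldsymbol x})\le\Big(\prod_i w(x_i,\bar x_i)\Big)^{\rho}\,e^{\sum_i b(x_i)-\sum_i a(\bar x_i)}\le\epsilon\,g(\boldsymbol x,\bar{\boldsymbol x})^\rho .
$$
Since $\rho\ge1$, we have $\min\{1,g^\rho\}\le g$, and so (1) holds. Theorem 1 yields more than $e^{nR}$ codewords, all meeting the cost constraint, with
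$$
p_e\le36^\rho\,e^{-n(E_{\rm x}(\rho,s,a)-\rho R-2\delta)} . \tag{9}
$$
As $\delta$ and $(\rho,s,a)$ are arbitrary, a diagonal choice of codebooks achieves the supremum in (5). ∎

### B. Comparison of Techniques

In Gallager's lemma, as used in [1], the error probability of each word is evaluated in the codebook *before* expurgation. Atypical words then still act as competitors. Accordingly, the analysis of i.i.d. codes in [1, Sec. IV-D] recovers the constraint $P_X=Q$ in (6), but not $P_{\bar X}=Q$, and the latter has to be built into the ensemble. In Theorem 1, only the kept words compete, so i.i.d. words suffice.

The words in $\mathcal B$ also need only satisfy one-sided conditions with slack $n\delta$. This removes the local limit theorem. It also weakens the second-moment assumptions on $a$ and $b$ in [1, Sec. IV-A] to first-moment assumptions. The lower bound on pairwise error probabilities assumed in the alternative derivation of [1, Sec. IV-C] is not needed.

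## V. Prefactor to the i.i.d. Expurgated Exponent

### A. Preliminary Definitions

Consider a DMC with unconstrained input, and fix $Q$, $\rho\ge1$ and $s>0$. We define
$$
\ell(x,\bar x,y)=\log\frac{q(\bar x,y)}{q(x,y)},\qquad
V_s(y|x,\bar x)=W(y|x)\Big(\frac{q(\bar x,y)}{q(x,y)}\Big)^{s}e^{d_s(x,\bar x)}, \tag{10}
$$
where $V_s(\cdot|x,\bar x)$ is a distribution whenever $d_s(x,\bar x)<\infty$. We also define
$$
E_{\rm x}^{\rm iid}=-\rho\log\mathbb E\big[e^{-d_s(X,\bar X)/\rho}\big],\qquad
P^*(x,\bar x)=Q(x)Q(\bar x)e^{(E_{\rm x}^{\rm iid}-d_s(x,\bar x))/\rho}.
$$

Let $\mathbb E^*$ denote expectation when the triples $(X_i,\bar X_i,Y_i)$ are i.i.d. according to $P^*\times V_s$. Under this law, put $Z=s\,\ell(X,\bar X,Y)$ and $c_0=\mathbb E^*[\operatorname{Var}[Z|X,\bar X]]$. The non-singularity assumptions of [1, Thm. 8] imply $c_0>0$. Let $\psi=h/(1-e^{-h})$ if $Z$ is lattice with span $h$, and $\psi=1$ otherwise.

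This section uses the classical local limit theorem [9, §49], [10] in the following form. Let $S$ be a sum of $n$ i.i.d. variables with variance $\sigma^2\in(0,\infty)$. Let $\Delta$ be their span in the lattice case, and any fixed positive number otherwise. Then
$$
\sup_t\mathbb P[t\le S<t+\Delta]\le\frac{\Delta+o(1)}{\sqrt{2\pi n\sigma^2}} . \tag{11}
$$

### B. Statement of the Result

**Theorem 3.** *Suppose that $c_0>0$. For any $R>0$, there are codebooks with at least $e^{nR}$ codewords and $p_e\le\alpha_ne^{-n(E_{\rm x}^{\rm iid}-\rho R)}$, where one may take*

1. *$\alpha_n=4^\rho\psi\,(1+o(1))/\sqrt{2\pi nc_0}$ for any $\rho\ge1$;*
2. *$\alpha_n=O(n^{-\rho/2})$ for $\rho>1$.*

For $\rho>1$, the second part is stronger than [1, Thm. 8]. For $\rho=1$, the first part is the bound of [1], except that the lattice factor there is computed from the values of $Z+d_s(X,\bar X)$ rather than $Z$. That factor can be smaller than $\psi$, in which case we do not recover it. Given the codewords, $d_s$ only translates the relevant sum and does not change its span, so the argument of [1] does not appear to yield the smaller factor either.

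### C. Proof of Theorem 3

We apply Theorem 1 with $Q^n$-distributed words, $\mathcal B=\mathcal X^n$, $\gamma=e^{-nR}/4$ and $\epsilon=\alpha_ne^{-n(E_{\rm x}^{\rm iid}-\rho R)}$. Write $d=\sum_i d_s(X_i,\bar X_i)$. If $g$ vanishes when $d=\infty$, then changing measure to $P^*$ turns the condition $\mathbb E[g]\le\gamma$ into
$$
\mathbb E^*\big[(\epsilon e^{d})^{1/\rho}g\big]\le\tfrac14\alpha_n^{1/\rho}. \tag{12}
$$

For the first part, take $g=(p_2/\epsilon)^{1/\rho}$, and let $S=\sum_i s\,\ell(X_i,\bar X_i,Y_i)$. By (10),
$$
e^{d}p_2=\mathbb E^*\big[e^{-S}\mathbb 1\{S\ge0\}\,\big|\,\boldsymbol X,\bar{\boldsymbol X}\big].
$$
Jensen's inequality therefore gives (12) with $\alpha_n=4^\rho\,\mathbb E^*[e^{-S}\mathbb 1\{S\ge0\}]$. As in Bahadur and Rao [11], we sum (11) over the intervals $[k\Delta,(k+1)\Delta)$ for $k\ge0$. Since $\operatorname{Var}[Z]\ge c_0$, this gives
$$
\alpha_n\le\frac{4^\rho(\Delta+o(1))}{(1-e^{-\Delta})\sqrt{2\pi nc_0}} .
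$$
In the non-lattice case, we then let $\Delta\to0$.

For the second part, take $g=\min\{1,e^{-d}/\epsilon\}$, which is permitted by (3). Put $T=d+\log\epsilon$ and $\kappa=\min\{1/\rho,1-1/\rho\}>0$. The left side of (12) is
$$
\mathbb E^*\big[e^{T/\rho}\min\{1,e^{-T}\}\big]\le\mathbb E^*\big[e^{-\kappa|T|}\big].
$$
If $d_s$ is not constant under $P^*$, summing (11) over intervals bounds this by $C/\sqrt n$, with $C$ independent of $\epsilon$. Hence $\alpha_n=(4C/\sqrt n)^\rho$ satisfies (12).

If $d_s$ is constant under $P^*$, then it takes only the values $0$ and $\infty$ on the support of $Q\times Q$, because $d_s(x,x)=0$. The Cauchy–Schwarz inequality gives $d_{s/2}\ge d_s/2=d_s$ there, and the inequality is strict for some pair because $c_0>0$. Halving $s$ thus strictly increases $E_{\rm x}^{\rm iid}$. The first part, applied with $s/2$, then gives an exponentially small $\alpha_n$. ∎

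## VI. Discussion and Conclusion

We have shown that the Csiszár–Körner exponent and its extension to general alphabets follow from one deletion step applied to an i.i.d. codebook. The dual parameters serve to define the likelihood ratio $w$, whose unit mean controls the number of deleted words. In the Appendix, the same likelihood ratio gives the minimizer of the Lagrangian.

## Appendix: Proof of Theorem 2, Part 2

The following lemma is a classical theorem of the alternative (cf. [12]). We include a proof by the standard quadratic penalty argument (cf. [13]).

**Lemma 1.** *Let $f_0,\dots,f_k$ be continuous convex real functions on a nonempty compact convex set $\mathcal K$, and suppose that no point of $\mathcal K$ has all $f_i\le0$. Then there are $\lambda_1,\dots,\lambda_k>0$ such that $f_0+\sum_{i\ge1}\lambda_if_i>0$ on $\mathcal K$.*

*Proof.* Let $P_0$ minimize $\sum_i([f_i]^+)^2$, and set $\lambda_i=[f_i(P_0)]^+$. These are not all zero. For any $P\in\mathcal K$, convexity and minimality show that
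$$
\theta\mapsto\sum_i\big([(1-\theta)f_i(P_0)+\theta f_i(P)]^+\big)^2
$$
is minimized over $[0,1]$ at $\theta=0$. Its derivative there is non-negative, which gives $\sum_i\lambda_if_i(P)\ge\sum_i\lambda_i^2>0$. Since the $f_i$ are bounded, the sum remains positive on $\mathcal K$ when every $\lambda_i$ is increased slightly. Dividing by $\lambda_0$ completes the proof. ∎

We delete the inputs with $Q(x)=0$. Let $\mathcal K$ be the set of distributions $P=P_{X\bar XY}$ with $P_X=Q$ that are supported on $\{W(y|x)q(\bar x,y)>0\}$. This set is compact and convex, and it is nonempty since we may take $\bar X=X$. It contains every feasible point of (6) with a finite objective.

On $\mathcal K$, the functions
$$
F(P)=D(P\|Q\times Q\times W)-R,\qquad J(P)=D(P_{X\bar X}\|Q\times Q)
$$
are continuous and convex. Moreover, $J(P)=I_P(X;\bar X)$ when $P_{\bar X}=Q$.

Define $\ell$ and $V_s$ by (10), for any $s\ge0$. Given $(\rho,s,a)$, the function $b$ is finite because $d_s>-\infty$ and $d_s(x,x)=0$. By (4) and (8),
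$$
U(x,\bar x)=Q(x)Q(\bar x)w(x,\bar x)
$$
is a distribution with first marginal $Q$. Expanding the logarithms of $V_s$ and $U$ gives
$$
F(P)-s\,\mathbb E_P[\ell]=\mathbb E_P[d_s]+J(P)-R+D(P\|P_{X\bar X}\times V_s), \tag{13}
$$
$$
\mathbb E_P[d_s]+\rho J(P)+\mathbb E_P[a(X)-a(\bar X)]=E_{\rm x}(\rho,s,a)+\rho D(P_{X\bar X}\|U). \tag{14}
$$
Identity (13) holds for all $P\in\mathcal K$. Identity (14) holds for all $P_{X\bar X}$ with $P_X=Q$, where both sides may be infinite. These are exact forms of the log-sum steps in [1, App. B].

*Step 1: $E_{\rm CK}\ge E_{\rm CKM}\ge E_{\rm ex}$.* If $P\in\mathcal K$ is feasible in (6), then $\mathbb E_P[\ell]\ge0$. Hence (13) gives $F(P)\ge\mathbb E_P[d_s]+J(P)-R$ for every $s$, which proves the first inequality. If $P_{X\bar X}\in\mathcal S$, then $J(P)\le R$ and $\mathbb E_P[a(X)-a(\bar X)]=0$. Hence (14) gives
$$
\mathbb E_P[d_s]+J(P)-R\ge\mathbb E_P[d_s]+\rho\big(J(P)-R\big)\ge E_{\rm x}(\rho,s,a)-\rho R,
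$$
which proves the second.

*Step 2: $E_{\rm ex}\ge E_{\rm CK}$.* Fix any real $t<E_{\rm CK}$. No $P\in\mathcal K$ satisfies all of
$$
F(P)-t\le0,\qquad J(P)-R\le0,\qquad-\mathbb E_P[\ell]\le0,\qquad Q(x)-P_{\bar X}(x)\le0\ \ (x\in\mathcal X).
$$
Indeed, the last conditions force $P_{\bar X}=Q$, so such a $P$ would be feasible in (6) with value at most $t$. Lemma 1 provides positive multipliers, which we name $\rho-1$, $s$ and $a(x)$, such that
$$
F(P)+(\rho-1)\big(J(P)-R\big)-s\,\mathbb E_P[\ell]+\mathbb E_P[a(X)-a(\bar X)]>t\qquad\text{for all }P\in\mathcal K.
$$
Take $P=U\times V_s$, which lies in $\mathcal K$ because $s>0$. The final divergences in (13) and (14) then vanish, and the left side equals $E_{\rm x}(\rho,s,a)-\rho R$. Thus $E_{\rm ex}>t$, and letting $t\uparrow E_{\rm CK}$ completes the proof. ∎
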